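\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\tors}{\mathrm{tors}}

\title{Lens spaces and homology cobordism over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify connected sums of lens spaces up to smooth $R$-homology cobordism for every ring $R$, answering a question of Miller Eismeier. As a corollary, we classify two-component two-bridge links up to smooth concordance. We also show that a lens space of odd order can be cancelled from any $R$-homology cobordism $Y\#L\sim Y'\#L$, whatever the 3-manifolds $Y$ and $Y'$.
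\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Whether two 3-manifolds are homology cobordant depends a great deal on the coefficients. Let $R$ be a nonzero ring. Closed oriented 3-manifolds $Y$ and $Y'$ are \emph{$R$-homology cobordant}, written $Y\sim_RY'$, if they are the ends of a smooth oriented cobordism $W$ with
$$H_*(W,Y;R)=H_*(W,Y';R)=0.$$
Connected sum makes the equivalence classes into a monoid $\widehat\Theta^3_R$, whose units are the $R$-homology spheres.

For connected sums of lens spaces, this relation is understood at its two extremes. Over $\Z$ it is oriented diffeomorphism. This follows from work of Greene \cite{Gre}; see also \cite{FS,DW} for single lens spaces. Miller Eismeier \cite{ME} reproved and strengthened it using the Fourier transform of the $d$-invariants. Over $\Q$ there are many relations, and Lisca \cite{Lis1,Lis2} found all of them. Question 2 of \cite{ME} asks for the classification over other rings, such as $\Z/p$. In this note we give it for every ring.

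The answer involves one family of Lisca's relations. For $m,n\ge2$ and $\gcd(k,m)=1$, we call the replacement
\begin{equation}\label{eq:move}
L(m^2n,\,mnk\pm1)\ \rightsquigarrow\ L(n,\pm1)
\end{equation}
a \emph{move of index $m$}. A lens space admits at most one move, and the result admits none (Lemma \ref{lem:one-move}). If $L$ is a connected sum of lens spaces, its \emph{$R$-reduction} $L_R$ is obtained by applying to its summands all moves whose index is invertible in $R$. We say $L$ is \emph{$R$-reduced} if there are no such moves.

\begin{theorem}\label{thm:main}
Let $L$ and $L'$ be connected sums of lens spaces. Write $L=U\#N$, where $U$ is the sum of those summands which are $R$-homology spheres and $N$ is the sum of the rest, and likewise write $L'=U'\#N'$. Then $L\sim_RL'$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $N_R$ and $N'_R$ are oriented diffeomorphic, and
\item $U\#-U'$ bounds a rational homology ball.
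\end{enumerate}
Moreover, (i) holds as soon as $L\#Y\sim_RL'\#Y$ for some closed 3-manifold $Y$, and so does (ii) if $b_1(Y)=0$.
\end{theorem}

Condition (ii) is made explicit by Lisca's theorem, which we recall in Section \ref{sec:class} and use as an input. The new content lies in (i). For $R=\Z$ there are no moves and $U=S^3$, and we recover the classification in \cite{ME}.

The closest earlier results are for $R=\Q$. Aceto, Celoria and Park \cite{ACP} showed that if none of Lisca's relations simplifies $L$, then $H_1(L)$ embeds in the first homology of every manifold rationally cobordant to $L$. Huber \cite{Hub} classified the ribbon rational homology cobordisms between sums of lens spaces; we extend his result to every ring in Corollary \ref{cor:ribbon}. Both papers use lattice embeddings and Donaldson's theorem.

The difficulty over a general ring is to separate manifolds which \emph{are} related by Lisca's cobordisms. For instance, $L(72,13)$ and $L(8,5)$ are rationally cobordant, they have isomorphic 2-primary linking forms, and their covers of degrees $2$, $4$ and $8$ are $\Z/2$-homology cobordant. By Theorem \ref{thm:main}, they are not $\Z/2$-homology cobordant.

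The ring $\Z/2$ is the one relevant to link concordance. Lisca applied his theorem to two-bridge knots and left the case of links aside. We can now settle that case. Write $\mathfrak b(p,q)$ for the two-bridge link with branched double cover $L(p,q)$; it has two components when $p$ is even.

\begin{corollary}\label{cor:links}
If $m\ge3$ is odd, $n\ge2$ is even and $\gcd(k,m)=1$, then $\mathfrak b(m^2n,mnk\pm1)$ is smoothly concordant to the torus link $\mathfrak b(n,\pm1)$. Two oriented two-component two-bridge links, neither of which has the former shape, are smoothly concordant only if they are isotopic.
\end{corollary}

The proof of Theorem \ref{thm:main} starts from the observation of \cite{ME} that the $d$-invariants of a lens space have nonzero Fourier coefficient at every nontrivial character. An $R$-homology cobordism only sees the spin$^c$ structures which extend over it, and restricting to these can in principle destroy that property. The key step, Proposition \ref{prop:box}, determines all the restrictions that can occur, other than the constant ones: they come from the moves (\ref{eq:move}). Its proof is an application of Pick's theorem. It follows that the relevant part of the homology of a lens space summand is always carried into a \emph{single} other summand, which we call its partner.

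The other summands can be arbitrary 3-manifolds. As a result we obtain a homomorphism $c_P:\widehat\Theta^3_R\to\mathbb N$ for each $R$-reduced lens space $P$ which is not an $R$-homology sphere, and these lens spaces span a free summand of the Grothendieck group of $\widehat\Theta^3_R$. We also obtain the following.

\begin{theorem}\label{thm:cancel}
Let $L$ be a connected sum of lens spaces. Suppose that $|H_1(L)|$ is odd or that $2$ is invertible in $R$. Then for all closed oriented 3-manifolds $Y$ and $Y'$,
$$Y\#L\sim_RY'\#L\quad\Longrightarrow\quad Y\sim_RY'.$$
\end{theorem}

In \cite{ME} and in Theorem \ref{thm:main}, an arbitrary manifold is cancelled and lens spaces remain. Here the roles are exchanged, so a new cobordism has to be constructed. Question 3 of \cite{ME} asks whether some nontrivial integer homology sphere $Y$ satisfies $Y\#Z\sim_{\Z}Z$ for some $Z$. We do not resolve that question. Theorem \ref{thm:cancel} rules out sums of odd lens spaces as $Z$, while Proposition \ref{prop:rp3} shows that $Y\#\RP^3\sim_\Z\RP^3$ whenever $Y$ has an orientation-reversing involution.

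\medskip\noindent\textbf{Conventions.} Manifolds are smooth, compact, connected and oriented, and homology has integer coefficients unless indicated. Lens spaces $L(p,q)$ have $p\ge2$ and are oriented as $p/q$ surgery on the unknot; the opposite convention gives the same theorems. By the universal coefficient theorem, $W$ is an $R$-homology cobordism exactly when $H_*(W,Y)$ is finite and its order is invertible in $R$. By duality, it suffices to check this at one end.

\section{Difference equations and Fourier transforms}
This section contains the combinatorial part of the argument. All we need to know about the $d$-invariants of a lens space is one difference equation.

\subsection{Functions of type $(p,q)$}
For $f:\Z/p\to\Q$, write $\Delta_af(x)=f(x+a)-f(x)$. Let $\delta_x$ be the indicator function of the point $x$.

\begin{definition}
Let $p\ge2$ and $\gcd(p,q)=1$. A function $f:\Z/p\to\Q$ has \textbf{type $(p,q)$} if, for some $x_0\in\Z/p$,
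$$\Delta_1\Delta_qf=\frac2p-2\delta_{x_0}.$$
\end{definition}

Translating $f$ or adding a constant does not change its type. If $f$ has type $(p,q)$, then $-f$ has type $(p,-q)$.

\begin{lemma}\label{lem:type}
Under a suitable affine identification $\mathrm{Spin}^c(L(p,q))\cong\Z/p$, the $d$-invariant has type $(p,q)$.
\end{lemma}
\begin{proof}
Take $0<q<p$. By \cite[Proposition 4.8]{OS}, for $0\le i<p+q$ we have
$$d(L(p,q),i)=\frac{(2i+1-p-q)^2-pq}{4pq}-d\big(L(q,p\bmod q),\,i\bmod q\big),$$
where the last term is zero if $q=1$. Subtracting the values at $i+q$ and $i$ gives $\Delta_qd(i)=(2i+1-p)/p$ for $0\le i<p$, a formula of Lee and Lipshitz \cite{LL}. Hence $\Delta_1\Delta_qd=2/p-2\delta_{p-1}$.
\end{proof}

For a $p$th root of unity $\zeta$, put $\widehat f(\zeta)=\frac1p\sum_xf(x)\zeta^{-x}$. If $f$ has type $(p,q)$ and $\zeta\ne1$, then
\begin{equation}\label{eq:nonvanish}
\widehat f(\zeta)=\frac{-2\zeta^{-x_0}}{p(\zeta-1)(\zeta^q-1)}\ne0.
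\end{equation}
This is the nonvanishing property of \cite{ME}. The next lemma is a form of the known fact that $d$-invariants determine a lens space. We include the proof because we need to know the isomorphisms as well.

\begin{lemma}\label{lem:rigid}
Let $f$ and $f'$ have types $(p,q)$ and $(p,q')$. Suppose $f'(ux+v)-f(x)$ is constant, where $u$ is a unit modulo $p$. Then either $u\equiv\pm1$ and $q'\equiv q$, or $u\equiv\pm q'$ and $qq'\equiv1$.
\end{lemma}
\begin{proof}
Both $\Delta_1\Delta_{q'}f'$ and $\Delta_u\Delta_{uq}f'$ have the form $2/p-2\delta_x$. Computing $\Delta_1\Delta_{q'}\Delta_u\Delta_{uq}f'$ in two ways shows that, for some $c$,
$$(1-t^u)(1-t^{uq})=t^c(1-t)(1-t^{q'})\quad\text{in }\Z[t]/(t^p-1).$$
On neither side does a positive monomial cancel a negative one. Comparing positive monomials gives $c\equiv0$ or $c\equiv-1-q'$. Comparing negative monomials then gives $\{u,uq\}\equiv\pm\{1,q'\}$ as multisets.
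\end{proof}

Regard $L(p,q)$ as a quotient of $S^3\subset\mathbb C^2$. Complex conjugation descends to an involution $\kappa$, which is the deck transformation of the double cover branched over $\mathfrak b(p,q)$.

\begin{corollary}\label{cor:diffeo}
Let $P$ and $P'$ be lens spaces. Any affine isomorphism $\mathrm{Spin}^c(P)\to\mathrm{Spin}^c(P')$ which preserves $d$ up to an additive constant is induced by an orientation-preserving diffeomorphism. If $P=P'$, this can be chosen to commute with $\kappa$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:rigid} the two lens spaces are oriented diffeomorphic, so assume $P=P'=L(p,q)$. The linear part of the isomorphism is $\pm1$, or possibly $\pm q$ if $q^2\equiv1$. The map $\kappa$ realizes $-1$. When $q^2\equiv1$, exchanging the coordinates of $\mathbb C^2$ realizes $q$ and commutes with $\kappa$. After composing with these we are left with translation by some $v$. Then $(\zeta^v-1)\widehat d(\zeta)=0$ for all $\zeta\neq 1$, so $v=0$ by (\ref{eq:nonvanish}).
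\end{proof}

\subsection{Periodic restrictions}
We first check that the $R$-reduction is well defined.

\begin{lemma}\label{lem:one-move}
A lens space admits at most one move, and $L(n,\pm1)$ admits none.
\end{lemma}
\begin{proof}
If $(p,q)=(m^2n,mnk\pm1)$ is as in (\ref{eq:move}), then $\gcd(p,q\mp1)=mn$. This number is unchanged when $q$ is replaced by $q^{-1}$, and it determines $m$ and $n$. It is at least $4$, less than $p$, and divisible by every prime factor of $p$. The first two properties exclude $q\equiv\pm1\pmod p$. If both signs gave moves, then $p$ would be a power of $2$, and $4$ would divide both $q-1$ and $q+1$.
\end{proof}

The following proposition recognizes the moves from the $d$-invariants. Counting lattice points to obstruct cobordisms of lens spaces is an idea of Casson and Gordon \cite{CG}, who worked with triangles. We use a square.

\begin{proposition}\label{prop:box}
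Let $p=m^2n$ with $m,n\ge2$, and let $f$ have type $(p,q)$. Suppose that
$$f(x+mn)=f(x)\quad\text{whenever }m\mid x.$$
Then $q=mnk\pm1$ for some $k$ prime to $m$, and the function $\bar f(y)=f(my)$ on $\Z/n$ has type $(n,q)$.
\end{proposition}
\begin{proof}
Let $\square=\{0,\dots,m-1\}^2$. Summing the difference equation over $\square$, the left side telescopes:
$$\Delta_m\Delta_{mq}f(x)=\sum_{(a,b)\in\square}\Delta_1\Delta_qf(x+a+qb)=\frac2n-2\nu(x),$$
where $\nu(x)$ is the number of $(a,b)\in\square$ with $x+a+qb\equiv x_0\pmod p$. When $m\mid x$, only points of
$$\Omega=\{(a,b)\in\square\mid a+qb\equiv x_0\ (\mathrm{mod}\ m)\}$$
are counted, and each of them is counted for exactly one such $x$. The set $\Omega$ has one point in each row and each column of $\square$. Therefore the sum of $\nu$ over $m\Z/p\Z$ is $m$.

By hypothesis, $\nu$ is constant on each coset of $mn\Z/p\Z$ in $m\Z/p\Z$. These cosets have $m$ elements, and $\nu$ takes nonnegative integer values. So $\nu$ is $1$ on one coset and $0$ on the others. This says that $\bar f$ has type $(n,q)$. It also says that
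\begin{equation}\label{eq:coset}
\text{the values of $a+qb$ on $\Omega$ are congruent modulo $mn$ and distinct modulo $p$.}
\end{equation}

We claim that $\Omega$ lies on a line. If not, choose a nondegenerate triangle of least area with vertices in $\Omega$. Now $\Omega$ is the intersection of a convex set with a translate of the lattice
$$\Gamma=\{(a,b)\in\Z^2\mid a+qb\equiv0\ (\mathrm{mod}\ m)\},$$
so the triangle contains no point of this translate except its vertices. By Pick's theorem, two of its edge vectors generate $\Gamma$. Then (\ref{eq:coset}) implies that $mn$ divides $a+qb$ for all $(a,b)\in\Gamma$. This fails for $(m,0)$, because $n\ge2$.

Since $\Omega$ is collinear and meets each row and column once, it is a diagonal of $\square$. Consecutive points differ by $(1,\varepsilon)$ for a fixed sign $\varepsilon$. Now (\ref{eq:coset}) gives $1+\varepsilon q=mnk'$ with $k'$ prime to $m$.
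\end{proof}

\section{$d$-invariants and rational homology cobordisms}
Let $W$ be a rational homology cobordism, and suppose that each of its ends is written as a connected sum of closed 3-manifolds, not necessarily prime. Let $\{Y_i\}$ be the summands of both ends together. Put $\epsilon_i=-1$ if $Y_i$ belongs to the incoming end and $\epsilon_i=1$ otherwise. Write
$$A_i=H_1(Y_i)_{\tors},\quad A=H_1(W)_{\tors},\quad G_i=H^2(Y_i)_{\tors},\quad G=H^2(W)_{\tors}.$$
The universal coefficient theorem identifies $A_i$ and $A$ with the character groups of $G_i$ and $G$. The inclusion map $\iota_i:A_i\to A$ is then dual to the restriction $r_i:G\to G_i$.

To allow summands with $b_1>0$, we use the twisted $d$-invariant $\underline d$ of Behrens and Golla. It is defined for torsion spin$^c$ structures and agrees with $d$ on rational homology spheres. It is additive under connected sum and invariant under spin$^c$ rational homology cobordism \cite[Proposition 3.7, Corollary 4.2]{BG}.

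The intersection form of $W$ vanishes, so every characteristic class is even modulo torsion. Hence $W$ has a torsion spin$^c$ structure. Fix any one, $\mathfrak t$, with restrictions $\mathfrak t_i$, and set $F_i(g)=\underline d(Y_i,\mathfrak t_i+r_ig)$. Then
\begin{equation}\label{eq:sum}
\sum_i\epsilon_iF_i(g)=0\quad\text{for all }g\in G.
\end{equation}
The Fourier transform $\widehat F_i$ is a function on $A$. It is supported in $\iota_i(A_i)$, since $F_i$ factors through $r_i$.

\begin{lemma}\label{lem:dual}
Suppose $i\ne j$, and $a\in A_i$ and $a'\in A_j$ satisfy $\iota_i(a)=\iota_j(a')$. Then there is a $g\in G$ with
$$r_ig=\PD(a),\qquad r_jg=-\epsilon_i\epsilon_j\PD(a'),\qquad r_kg=0\ \text{ for }k\ne i,j.$$
\end{lemma}
\begin{proof}
Choose a class in $H_2(W,\partial W)$ with boundary $a-a'$. Up to an overall sign, its Poincar\'e dual has the stated restrictions. It is torsion because $H^2(W;\Q)$ injects into $H^2(\partial W;\Q)$.
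\end{proof}

The next proposition is the source of all our obstructions.

\begin{proposition}\label{prop:partner}
Suppose $Y_i=L(p,q)$. Let $m=|\ker\iota_i|$ and $B_i=\iota_i(mA_i)$.
\begin{enumerate}[label=(\alph*)]
\item We have $p=m^2n$, where $n=|B_i|$. If $m,n>1$, a move of index $m$ takes $Y_i$ to $L(n,q)$.
\item If $n>1$, there is an index $j\ne i$ such that $B_i\subset\iota_j(A_j)$ and $B_i\cap\iota_k(A_k)=0$ for all $k\ne i,j$. In this case we call $Y_j$ the \textbf{partner} of $Y_i$, and write $\overline Y_i=L(n,q)$.
\item Suppose the partner $Y_j$ is a lens space. Then $Y_i$ is the partner of $Y_j$, and $\overline Y_j$ is oriented diffeomorphic to $-\epsilon_i\epsilon_j\overline Y_i$. If in addition $\epsilon_i\ne\epsilon_j$ and both $\iota_i$ and $\iota_j$ are injective, there is an orientation-preserving diffeomorphism $\varphi:Y_i\to Y_j$ with $\iota_j\varphi_*=\iota_i$ and $\varphi_*\mathfrak t_i=\mathfrak t_j$.
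\item Suppose $W$ is an $R$-homology cobordism. Then $m$ is invertible in $R$. If $p$ is not, then $n>1$ and the partner of $Y_i$ lies in the opposite end.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Identify $G_i$ with $\Z/p$ so that $f(x)=d(Y_i,\mathfrak t_i+x)$ has type $(p,q)$. The image of $r_i$ is the annihilator of $\ker\iota_i$, which is $m\Z/p\Z$. For $a\in\ker\iota_i$, Lemma \ref{lem:dual} with $a'=0$ gives a class $g_a\in G$ which restricts to $\PD(a)$ on $Y_i$ and to zero elsewhere. So $m\Z/p\Z$ contains a subgroup of order $m$. Therefore $p=m^2n$ for some $n$, and this subgroup is $mn\Z/p\Z$.

Comparing (\ref{eq:sum}) at $g$ and at $g+g_a$, we find $f(x+mn)=f(x)$ whenever $m\mid x$. Thus $F_i=\bar f_i\circ\pi_i$, where $\bar f_i(y)=f(my)$ and $\pi_i$ is the surjection
$$\pi_i:G\longrightarrow m\Z/mn\Z\cong\Z/n.$$
The characters of $G$ which factor through $\pi_i$ are exactly the elements of $B_i$. So $B_i$ has order $n$, and $\widehat F_i$ is supported in $B_i$. Proposition \ref{prop:box} gives the statement about moves. It also shows that $\bar f_i$ has type $(n,q)$ whenever $n>1$, this being obvious for $m=1$. By (\ref{eq:nonvanish}), $\widehat F_i$ is nonzero at every nonzero element of $B_i$.

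(b) Let $a$ generate $mA_i$, so that $b=\iota_i(a)$ generates $B_i$. Since $\widehat F_i(b)\ne0$, equation (\ref{eq:sum}) forces $\widehat F_j(b)\ne0$ for some $j\ne i$. Hence $b=\iota_j(a')$ for some $a'$, and $B_i\subset\iota_j(A_j)$.

Let $g$ be the class given by Lemma \ref{lem:dual} for $a$ and $a'$. Then $\pi_i(g)$ generates $\Z/n$, so no nonzero character in $B_i$ is trivial on $g$. For $k\ne i,j$, every character in $\iota_k(A_k)$ is trivial on $g$. Therefore $B_i\cap\iota_k(A_k)=0$.

(c) Keep the notation of (b). Since $\widehat F_j$ is supported in $B_j$, we have $B_i\subset B_j$. So $B_j$ meets $\iota_i(A_i)$ nontrivially, and the partner of $Y_j$ is $Y_i$. By symmetry $B_i=B_j$. It follows that $\pi_j$ also takes values in $\Z/n$, and that $\pi_j(g)$ is a generator. Evaluating (\ref{eq:sum}) on the multiples of $g$ shows that
$$\epsilon_i\bar f_i\big(y\,\pi_i(g)\big)+\epsilon_j\bar f_j\big(y\,\pi_j(g)\big)$$
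is independent of $y$. Lemma \ref{lem:rigid} now identifies $\overline Y_j$ with $-\epsilon_i\epsilon_j\overline Y_i$. For the last statement, apply Corollary \ref{cor:diffeo} to the affine isomorphism $\mathfrak t_i+y\,\PD(a)\mapsto\mathfrak t_j+y\,\PD(a')$.

(d) Let $E$ be the end containing $Y_i$. The kernel of $H_1(E)\to H_1(W)$ is a quotient of $H_2(W,E)$, so its order is invertible in $R$. Hence $m$ is invertible. If $p$ is not, then neither is $n$, so $n>1$. If the partner belonged to $E$, this kernel would contain $a-a'$, whose order is divisible by $n$.
\end{proof}

\begin{remark}
If all the $Y_i$ are lens spaces, then the kernel of $H_1(\partial W)\to H_1(W)$ is a direct sum of subgroups, each supported on one summand or on a pair of partners. Indeed, a summand with $n=1$ contributes $m$ elements, a pair contributes $mm'n$, and the whole kernel has order $|H_1(\partial W)|^{1/2}$. This is the rational counterpart of the statement in \cite[Theorem 1]{ME} about direct sum decompositions.
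\end{remark}

\section{The classification}\label{sec:class}
\subsection{Lisca's cobordisms}
We use two results of Lisca.
\begin{enumerate}[label=(L\arabic*)]
\item For each move (\ref{eq:move}), one band move turns $\mathfrak b(m^2n,mnk\pm1)$ into the split union of $\mathfrak b(n,\pm1)$ and an unknot \cite[Lemma 3.4]{Lis2}.
\item A sum of lens spaces bounds a rational homology ball if and only if it can be turned into $S^3$ by applying moves, deleting pairs $P\#-P$, and deleting summands which bound rational homology balls; these last are listed in \cite{Lis1}. In that case it bounds a rational homology ball with handles of index at most $2$. See \cite[Theorem 1.1 and Section 3]{Lis2} and \cite[Theorem 1.2]{Lis1}.
\end{enumerate}

A cobordism from $Y$ is \emph{ribbon} if it is built from $Y\times I$ with 1- and 2-handles.

\begin{lemma}\label{lem:build}
If a move whose index is invertible in $R$ takes $P'$ to $P$, there is a ribbon $R$-homology cobordism from $P$ to $P'$. If a sum of lens spaces $U$ is an $R$-homology sphere and bounds a rational homology ball, there is a ribbon $R$-homology cobordism from $S^3$ to $U$.
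\end{lemma}
\begin{proof}
Let $W$ be a ribbon rational homology cobordism between rational homology spheres $Y$ and $Y'$. Then $H_*(W,Y)$ is concentrated in degree $1$, of order $\mu$, say. By duality $H_*(W,Y')$ is concentrated in degree $2$, also of order $\mu$. As $H_2(W)=0$, the exact sequences of the two pairs give
$$|H_1(Y')|=\mu\,|H_1(W)|=\mu^2|H_1(Y)|.$$
Together with (L2), this proves the second statement. For the first, (L1) gives a link cobordism with one birth and one band. Its branched double cover is a cobordism from $P$ to $P'$ with one 1-handle and one 2-handle. Since $b_1(P')=0$ it is a rational homology cobordism, and the formula shows that $\mu$ is the index of the move.
\end{proof}

\subsection{Counting lens space summands}
Let $\mathcal P_R$ be the set of $R$-reduced lens spaces which are not $R$-homology spheres, up to oriented diffeomorphism. For $P\in\mathcal P_R$, fix a prime $\ell$ which divides $|H_1(P)|$ and is not invertible in $R$. Every $R$-homology cobordism induces an isomorphism between the $\Z_{(\ell)}$-homology groups of its ends.

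\begin{definition}
For a closed 3-manifold $Y$, let $c_P(Y)$ be the largest $c$ with the following property: for some closed 3-manifolds $Z$ and $Z'$, there is an $R$-homology cobordism from $(\#^cP)\#Z$ to $Y\#Z'$ which carries $H_1(\#^cP;\Z_{(\ell)})$ into $H_1(Y;\Z_{(\ell)})$.
\end{definition}

The product cobordism allows $c=0$, and any allowed $c$ has $\ell^c\le|H_1(Y)_{\tors}|$. So $c_P(Y)$ is well defined, and $c_P(S^3)=0$.

\begin{proposition}\label{prop:hom}
Each $c_P$ is a monoid homomorphism $\widehat\Theta^3_R\to\mathbb N$. For a lens space $P'$,
$$c_P(P')=\begin{cases}1&P'_R\text{ is oriented diffeomorphic to }P,\\0&\text{otherwise.}\end{cases}$$
For a fixed $Y$, only finitely many $c_P(Y)$ are nonzero.
\end{proposition}
\begin{proof}
Stacking cobordisms shows that $c_P(Y)$ depends only on the class of $Y$. Summing cobordisms along arcs shows that $c_P(Y_1\#Y_2)\ge c_P(Y_1)+c_P(Y_2)$.

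Now take a cobordism as in the definition for $Y=Y_1\#Y_2$, and regard its outgoing end as the sum of $Y_1$, $Y_2$ and $Z'$. Apply Proposition \ref{prop:partner} to one of the $c$ copies of $P$. Since $P$ is $R$-reduced, parts (a) and (d) give $m=1$, and the partner lies in the outgoing end. So all of $H_1(P)$ injects into the image of the torsion homology of the partner. The partner is not $Z'$, because the nonzero group $H_1(P;\Z_{(\ell)})$ is carried into $H_1(Y;\Z_{(\ell)})$. By definition, at most $c_P(Y_1)$ copies have partner $Y_1$ and at most $c_P(Y_2)$ have partner $Y_2$. This proves additivity.

The same argument, with $Y$ left whole, shows that if $c_P(Y)>0$ then $Y$ is the partner of $P$ in some $R$-homology cobordism. Thus $|H_1(P)|\le|H_1(Y)_{\tors}|$, which gives the last statement. If $Y=P'$ is a lens space, parts (a), (c) and (d) show that $P'$ is $P$ or is taken to $P$ by a move of invertible index. Hence $P'_R=P$. Conversely, if $P'_R=P$, then $c_P(P')=c_P(P)$ by Lemma \ref{lem:build}. Finally $c_P(P)=1$, by the product cobordism and because $H_1(P)$ is cyclic.
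\end{proof}

Thus $\mathcal P_R$ freely generates a submonoid onto which $\widehat\Theta^3_R$ retracts. In particular, it spans a free summand of the Grothendieck group.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) and (ii) hold, then Lemma \ref{lem:build} gives $N\sim_RN'$ and $U\sim_RU'$.

Suppose $L\#Y\sim_RL'\#Y$; the case $L\sim_RL'$ is $Y=S^3$. Then $c_P(L)=c_P(L')$ for every $P\in\mathcal P_R$. All summands of $N_R$ lie in $\mathcal P_R$, and $c_P(L)$ is the number of times $P$ occurs among them. This proves (i). In particular $N\sim_\Q N'$. If $b_1(Y)=0$, we may cancel $N\#Y$ in the rational homology cobordism group to obtain (ii).
\end{proof}

The ribbon version of the problem was also posed in \cite[Section 5]{ME}.

\begin{corollary}\label{cor:ribbon}
Let $L=\#_iP_i$ and $L'$ be connected sums of lens spaces. There is a ribbon $R$-homology cobordism from $L$ to $L'$ if and only if $L'\cong(\#_iP'_i)\#U$, where
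\begin{itemize}
\item each $P'_i$ is $P_i$, or is taken to $P_i$ by a move whose index is invertible in $R$;
\item $U$ is an $R$-homology sphere which bounds a rational homology ball.
\end{itemize}
\end{corollary}
\begin{proof}
Sufficiency follows from Lemma \ref{lem:build}. Conversely, if $W$ is such a cobordism, then $H_1(L)\to H_1(W)$ is injective. So each $P_i$ has $m=1$ and has a partner $P'_i$, which cannot lie in $L$. By Proposition \ref{prop:partner}, the $P'_i$ are distinct summands of the stated form. Any summand of $L'$ which is not an $R$-homology sphere has its partner in $L$, so it is one of the $P'_i$. The sum $U$ of the remaining summands is therefore an $R$-homology sphere, and it is trivial in the rational homology cobordism group.
\end{proof}

\subsection{Two-bridge links}
We use the following facts; see \cite{Tur} and \cite[Section 3]{DO}. Orientations of a link, up to reversing all components, correspond naturally and bijectively to spin structures on its branched double cover. The branched double cover of an oriented concordance is a $\Z/2$-homology cobordism, and it has a spin structure extending the corresponding ones at its ends.

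\begin{proof}[Proof of Corollary \ref{cor:links}]
Consider the cobordism built from (L1) in Lemma \ref{lem:build}. Its 2-handle is attached along the preimage of the core of the band. The belt sphere of its 1-handle is one lift of a sphere $S$ separating the unknot from $\mathfrak b(n,\pm1)$. These meet algebraically $\pm m$ times, so the core of the band meets $S$ in $m$ points modulo $2$. If $m$ is odd, the band therefore joins the unknot to $\mathfrak b(n,\pm1)$, and the link cobordism is a concordance.

The remaining links are those whose branched double covers lie in $\mathcal P_{\Z/2}$. If two of them are concordant, their covers are oriented diffeomorphic by Theorem \ref{thm:main}. By Schubert's classification \cite[Chapter 12]{BZ}, we then have a concordance between two orientations $o$ and $o'$ of one link $\mathfrak b(p,q)$. Apply Proposition \ref{prop:partner} to its branched double cover, taking for $\mathfrak t$ the spin structure above. By part (c) and Corollary \ref{cor:diffeo}, an orientation-preserving diffeomorphism of $L(p,q)$ commuting with $\kappa$ takes the spin structure of $o$ to that of $o'$. (On a rational homology sphere, a spin structure is determined by its spin$^c$ structure.) This descends to an orientation-preserving diffeomorphism of $S^3$ which preserves the link and takes $o$ to $\pm o'$. Two-bridge links are invertible, so the oriented links are isotopic.
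\end{proof}

\section{Cancellation}
To cancel a lens space, we glue its two copies to each other with a twist that kills their homology. For a product cobordism, this is the construction by which Zeeman \cite{Zee} embedded punctured lens spaces of odd order in $S^4$. Proposition \ref{prop:partner} shows that a suitable twist exists for every cobordism.

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
It suffices to cancel one lens space $P$. If $P$ is an $R$-homology sphere, it is a unit. Otherwise, by Lemma \ref{lem:build} we may assume $P\in\mathcal P_R$. Let $\Lambda\subset\Q$ be the subring with the same invertible primes as $R$; it has the same homology cobordisms as $R$. In this proof homology has coefficients in $\Lambda$. By hypothesis, multiplication by $2$ is an automorphism of $H_1(P)$.

Let $W$ be an $R$-homology cobordism from $Y\#P_0$ to $Y'\#P_1$, where $P_0$ and $P_1$ are copies of $P$. Attach 3-handles along the two connected sum spheres. This gives a manifold $X$ with $\chi(X)=-2$ and
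$$\partial X=-Y\sqcup-P_0\sqcup Y'\sqcup P_1.$$
The spheres are null-homologous, so $H_k(X)=H_k(Y)\oplus H_k(P_0)$ for $k=1,2$. Let $\rho:H_1(X)\to H_1(P_0)$ be the projection, and let $\iota_0$ and $\iota_1$ be induced by the inclusions of $P_0$ and $P_1$.

We claim there is an orientation-preserving diffeomorphism $\psi:P_0\to P_1$ for which $\rho(\iota_0-\iota_1\psi_*)$ is an automorphism of $H_1(P_0)$. By Proposition \ref{prop:partner}, both copies of $P$ have $m=1$, and the partner of $P_1$ is $Y$ or $P_0$. In the first case $\rho\iota_1=0$, and any $\psi$ will do. In the second case, part (c) gives $\varphi$ with $\iota_1\varphi_*=\iota_0$. Take $\psi=\varphi\kappa$. As $\kappa_*=-1$, the map in question is multiplication by $2$.

Form $X_\psi$ by gluing $P_0$ to $P_1$ using $\psi$. Since $H_2(P)=0$, there is an exact sequence
$$0\to H_2(X)\to H_2(X_\psi)\to H_1(P_0)\xrightarrow{\ \iota_0-\iota_1\psi_*\ }H_1(X)\to H_1(X_\psi)\to\Lambda\to0.$$
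By the claim, the middle map is injective and its image is complementary to $H_1(Y)$. So
$$H_2(X_\psi)=H_2(Y),\qquad H_1(X_\psi)=H_1(Y)\oplus\Lambda[\gamma],$$
where $\gamma$ is an embedded circle meeting the glued copy of $P$ once, transversely.

Let $V$ be the result of surgery on $\gamma$. It is a cobordism from $Y$ to $Y'$ with $\chi(V)=0$. The surgery kills $[\gamma]$. It leaves $H_2$ unchanged, because $[\gamma]$ has infinite order and the linking sphere of $\gamma$ bounds a punctured copy of $P$ in the complement. Thus $H_k(V,Y)=0$ for $k\le2$. By duality $H_4(V,Y)=0$, and $H_3(V,Y)\cong H^1(V,Y')$ is free. Its rank is $-\chi(V)=0$, so $V$ is an $R$-homology cobordism.
\end{proof}

The parity hypothesis cannot be removed without deciding a question about integer homology spheres, as the next observation shows. The quotient in its proof is the one used by Kawauchi \cite{Kaw} for strongly negative amphichiral knots.

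\begin{proposition}\label{prop:rp3}
If an integer homology sphere $Y$ has an orientation-reversing involution $\tau$, then $Y\#\RP^3\sim_\Z\RP^3$.
\end{proposition}
\begin{proof}
By the Lefschetz fixed point theorem and Smith theory, the fixed set of $\tau$ is a 2-sphere or a pair of points. In the first case $Y$ has the form $Y_0\#-Y_0$, so $Y\sim_\Z S^3$.

In the second case, the orientation-preserving involution $(y,s)\mapsto(\tau y,-s)$ of $Y\times[-1,1]$ has two fixed points. Remove invariant balls around them, and let $X$ be the quotient of what remains. Its boundary is $Y\sqcup\RP^3\sqcup\RP^3$. The double cover of $X$ has $H_1=H_2=0$, so $X$ has the homology of $\RP^\infty$ in degrees at most $2$. Thus $H_2(X)=0$, and $H_1(X)=\Z/2$ is carried by either copy of $\RP^3$.

Remove a neighborhood of an arc joining $Y$ to one $\RP^3$. This changes neither $H_1$ nor $H_2$, and it gives a cobordism $W$ from $\RP^3$ to $Y\#\RP^3$ with $H_k(W,\RP^3)=0$ for $k\le2$. The higher relative groups vanish by duality, as $H^1(W)=0$.
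\end{proof}

\section{Questions}
We end with two problems suggested by the arguments above.

\begin{question}
Does $Y\#\RP^3\sim_\Z Y'\#\RP^3$ imply $Y\sim_\Z Y'$?
\end{question}

By Proposition \ref{prop:rp3}, a positive answer would show that every integer homology sphere with an orientation-reversing involution bounds a homology ball. There are many irreducible examples of such spheres \cite{SV}. If one of them bounds no homology ball, then $\Theta^3_\Z$ does not inject into the Grothendieck group of $\widehat\Theta^3_\Z$, which would answer Question 3 of \cite{ME}.

\begin{question}
What takes the place of the moves (\ref{eq:move}) for branched double covers of other alternating links?
\end{question}

An analogue of Proposition \ref{prop:box} for these manifolds would be a step toward the concordance classification of alternating links with several components.

\end{document}
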